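\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf\Large Layer Dimensions of Operator Weights:
The Optimal Range for Triebel--Lizorkin Spaces and
the Failure of Dimension-Free Extrapolation
\footnotetext{2020 {\it Mathematics Subject Classification}.
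Primary 46E35; Secondary 42B25, 46E40, 47A56.\endgraf
{\it Key words and phrases.} operator weight, Triebel--Lizorkin space,
$A_p$-dimension, layer dimension, extrapolation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small{\bf Abstract}\quad
Let $s\in\R$, $p\in(0,\infty)$, and $V$ be an operator-valued $A_p$ weight
on a Banach space. Hyt\"onen, Li, Yang, and Yuan left open the optimal range
of $q$ for which the pointwise weighted Triebel--Lizorkin space
$\dot F^s_{p,q}(V)$ agrees with its averaged version $\dot F^s_{p,q}(\rho)$.
We solve this problem by means of a growth exponent $\delta(V)\in[0,1/p)$,
the layer dimension, modelled on the $A_p$-dimension of matrix weights.
The two quasi-norms are equivalent when $q<1/\delta(V)$ and are not
when $q>1/\delta(V)$. At the endpoint both behaviours occur.
On any infinite-dimensional Hilbert space, or $K$-convex space,
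they are equivalent for all weights if and only if $q\le p$.
The same growth phenomenon shows that Rubio de Francia extrapolation for
$m\times m$ weights must lose a power of $m$ between any two distinct
exponents in $(1,\infty)$. Hence it does not extend to operator weights.
A reverse H\"older assumption with a sharp exponent removes the loss.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Treil and Volberg \cite{tv} characterized the matrix weights for which the
Hilbert transform is bounded on $L^2$. Nazarov and Treil \cite{nt} and
Volberg \cite{v} did the same on $L^p$, and Goldberg \cite{g} treated
the maximal operator. Much later, Bownik and Cruz-Uribe \cite{bc}
extended the extrapolation theorem of Rubio de Francia \cite{rdf} to
$m\times m$ weights. Their constants depend on $m$.

Matrix-weighted Besov and Triebel--Lizorkin spaces were developed by
Roudenko \cite{r} and by Frazier and Roudenko \cite{fr04,fr21}. This theory rests on
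the fact that the weight may be replaced by its averages over dyadic cubes
without changing the space. Bu, Hyt\"onen, Yang, and Yuan \cite{bhyy}
introduced the $A_p$-dimension, the rate of growth of the constants that
compare such averages over nested cubes. They used the reverse H\"older
inequality to show that it is strictly smaller than the trivial value $n$,
and they obtained sharp estimates in terms of it.

For weights acting on an infinite-dimensional space, the $A_p$ condition
does not control the Hilbert transform \cite{gptv}. Nevertheless, Hyt\"onen,
Li, Yang, and Yuan \cite{hlyy} recently built a theory of Besov and
Triebel--Lizorkin spaces for operator-valued $A_p$ weights $V$ on Banach
spaces. They proved that the pointwise and the averaged Besov spaces always agree.
For Triebel--Lizorkin spaces they proved
\begin{equation}\label{eq}
\dot F^s_{p,q}(V)=\dot F^s_{p,q}(\rho)
\end{equation}
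under an upper bound on $q$, and showed that it can fail for $q=\infty$.
They left the optimal range of $q$ open \cite[Section 1.3]{hlyy}.

In this article we determine that range. The $A_p$-dimension cannot decide
it, because every scalar $A_p$ weight satisfies \eqref{eq} for all $q$.
We keep the idea of \cite{bhyy}, but count layers of cubes where
\cite{bhyy} counts doublings of one cube. Take $N$ layers of disjoint dyadic
cubes, attach a normalized vector $e_Q$ to each cube $Q$, and measure
$\max_{Q\ni x}\|V(x)e_Q\|$ in $L^p$. The rate of growth in $N$ is the
\emph{layer dimension} $\delta(V)$. As in \cite{bhyy}, the reverse H\"older
inequality puts it strictly below the trivial value, which is now $1/p$.
We prove the following.
\begin{enumerate}[\rm(a)]
\item For each $V$, the quasi-norms in \eqref{eq} are equivalent if
$q<1/\delta(V)$ and are not if $q>1/\delta(V)$
(Theorems \ref{main} and \ref{fs}). For every $q_0\in(p,\infty)$ the
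range $(0,q_0)$ occurs, and so does $(0,q_0]$ when $p\ge1$
(Theorem \ref{open} and Proposition \ref{closed}). Membership of the endpoint
is decided by the local test in Lemma \ref{atom}.
\item On any infinite-dimensional $K$-convex space, the equivalence holds
for all $A_p$ weights if and only if $q\le p$ (Corollary \ref{univ}).
\item For any distinct $p,p_0\in(1,\infty)$, there is a positive operator
that is bounded on $L^{p_0}(U)$ for all $A_{p_0}$ weights $U$ on all Banach
spaces, but whose norm on $L^p(V)$ grows like a power of $m$ for certain
$m\times m$ weights $V$ with bounded $A_p$ constants (Theorem \ref{ext}).
\end{enumerate}
By (c), the dependence on $m$ in the theorem of \cite{bc} cannot be removed,
even for $p_0=2$. To our knowledge, this was not known. We do not determine
the best power of $m$, and we do not know whether (b) holds in every
infinite-dimensional Banach space.

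Several ingredients are borrowed. The validity of \eqref{eq} for small $q$,
and one of its two inclusions for all $q$, are due to \cite{hlyy}; we reprove
them to keep the article self-contained. The passage between sequences and
functions follows \cite{fj,fr21,bhyy}. The random choice of layers in
Lemma \ref{dist} is in the spirit of Pisier's factorization theorem \cite{p}.
The example behind (c) uses Babenko's conditional basis \cite{b} and widely
separated frequencies. Such frequencies were used for matrix weights in
\cite{gptv}, and conditional bases were used to disprove maximal regularity
by Kalton and Lancien \cite{kl}.

The article has three further sections. Section \ref{s2} introduces the layer
dimension, solves the problem for sequence spaces, and gives the examples.
Section \ref{s3} transfers the solution to function spaces.
Section \ref{s4} is devoted to extrapolation.

We close the introduction by fixing notation. Cubes in $\R^n$ have sides
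parallel to the axes, $c_Q$ is the center of $Q$, and $\ell(Q)$ is its side
length. The dyadic cubes form the set $\D$, and those of side $2^{-j}$ form
$\D_j$. We write
$$
E_Qf:=\frac1{|Q|}\int_Qf,\qquad \av{h}{r,Q}:=(E_Q|h|^r)^{1/r},\qquad
\M_rh:=[\M(|h|^r)]^{1/r},
$$
where $\M$ is the Hardy--Littlewood maximal operator. The $L^p(\R^n)$
quasi-norm is $\|\cdot\|_p$, and $1/0:=\infty$. The relation $A\lesssim B$
means $A\le CB$ with $C$ independent of the quantities being varied.

\section{Preliminaries on Operator Weights}\label{s2}

\begin{definition}
Let $p\in(0,\infty)$ and $X$ be a nonzero complex Banach space.
A map $V:\R^n\to\mathcal L(X)$ is an \emph{operator weight} if $V(x)$ is
invertible for almost every $x$ and, for any $e\in X$, the functions $V(\cdot)e$
and $V(\cdot)^{-1}e$ are strongly measurable and
$v_e:=\|V(\cdot)e\|\in L^p_{\rm loc}$. Let
$$\rho_Q(e):=\av{v_e}{p,Q},\qquad \|f\|_{L^p(V)}:=\big\|\,\|Vf\|\,\big\|_p.$$
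We write $V\in\A_p$ if there is a constant $C$ such that, for any cube $Q$,
\begin{align*}
\rho_Q(E_Qf)&\le C\av{\|Vf\|}{p,Q}&&\text{for any }f\in L^1(Q;X),
&&\text{if }p>1,\\
\rho_Q(e)&\le Cv_e(y)&&\text{for any }e\text{ and a.e. }y\in Q,
&&\text{if }p\le1.
\end{align*}
The least such $C$ is denoted by $[V]_p$.
\end{definition}

For $p>1$ this is the condition of \cite{nt,v}, expressed through averaging
operators; see \cite{hlyy}. For $p\le1$ it is the directional form of the
condition of \cite{fr04}. A matrix weight $W$ corresponds to $V=W^{1/p}$, and
then $\rho_Q$ is the quasi-norm represented by the reducing operator.
By the closed graph theorem, $\rho_Q$ is continuous on $X$.

\begin{lemma}\label{rh}
Let $V\in\A_p$. There exist $r>p$, $\Delta\ge0$, and $C$, depending only on
$n$, $p$, and $[V]_p$, such that, for any $e\in X$ and any cube $Q$,
\begin{equation}\tag{$\mathrm{RH}_r$}
\av{v_e}{r,Q}\le C\rho_Q(e)
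\end{equation}
and, for any cube $R$ with $\frac12\le\ell(Q)/\ell(R)\le2$,
\begin{equation}\label{two}
\rho_Q(e)\le C\left[1+\frac{|c_Q-c_R|}{\ell(R)}\right]^\Delta\rho_R(e).
\end{equation}
\end{lemma}

\begin{proof}
For $e\ne0$, the scalar weights $v_e^p$ belong to $A_{\max\{1,p\}}$ uniformly.
For $p\le1$ this is the definition, and for $p>1$ it follows by taking
$f=he$ with $h$ scalar. The two claims are the classical reverse H\"older and
doubling properties of these weights \cite[Chapter 7]{gr}.
\end{proof}

Estimate \eqref{two} is a rough form of the two-cube estimate of
\cite[Section 2.1]{bhyy}; see also \cite{hlyy}.

\subsection{The Layer Dimension of Operator Weights}

For $t=\{t_Q\}_{Q\in\D}\subset X$ and $q\in(0,\infty]$, let
$$
G_q(t)(x):=\big\|\{v_{t_Q}(x)\one_Q(x)\}_Q\big\|_{\ell^q},\qquad
g_q(t)(x):=\big\|\{\rho_Q(t_Q)\one_Q(x)\}_Q\big\|_{\ell^q}.
$$
The \emph{range} $\RR(V)$ is the set of all $q\in(0,\infty]$ for which
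$\|G_q(t)\|_p\lesssim\|g_q(t)\|_p$ for all finitely supported $t$.
By monotone convergence, the inequality then holds for all $t$. We put
$\lambda_Q:=\rho_Q(t_Q)$ and, when $t_Q\ne0$,
$\gamma_Q:=\one_Qv_{t_Q}/\lambda_Q$. Sums over $Q$ run over the support of $t$.

\begin{definition}
Let $V\in\A_p$ and $N\in\mathbb N$. Define
$$
a_N:=\sup\Big\langle\max_{Q\in\F}v_{e_Q}\one_Q\Big\rangle_{p,P},
$$
where the supremum is over all $P\in\D$, all finite families $\F$ of dyadic
subcubes of $P$ with $\sum_{Q\in\F}\one_Q\le N$, and all $e_Q\in X$ with
$\rho_Q(e_Q)\le1$. The \emph{layer dimension} of $V$ is
$$\delta(V):=\limsup_{N\to\infty}\frac{\log a_N}{\log N}.$$
\end{definition}

Our main result on sequences is the following.

\begin{theorem}\label{main}
Let $p\in(0,\infty)$ and $V\in\A_p$.
\begin{enumerate}[\rm(i)]
\item If $(\mathrm{RH}_r)$ holds with $r>p$, then $\delta(V)\le1/r$.
In particular, $0\le\delta(V)<1/p$.
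\item $(0,1/\delta(V))\subset\RR(V)\subset(0,1/\delta(V)]$.
\item $\infty\in\RR(V)$ if and only if $\sup_Na_N<\infty$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. A finitely supported $t$ is called a
\emph{$q$-atom on} $P\in\D$ if $g_q(t)\le1$ and $t_Q=0$ unless $Q\subset P$.
We write $\sigma_Q:=\|\{\lambda_R\}_{R\supseteq Q}\|_{\ell^q}$.

\begin{lemma}\label{atom}
Let $q\in(p,\infty]$. Then $q\in\RR(V)$ if and only if
$\av{G_q(t)}{p,P}\lesssim1$ for all $P\in\D$ and all $q$-atoms $t$ on $P$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $t$ be finitely supported and let $\F_k$
consist of the cubes in its support with $2^k<\sigma_Q\le2^{k+1}$. These cubes
lie in $\{g_q(t)>2^k\}$. For a maximal cube $P$ of $\F_k$, let $t^{k,P}$ be the
restriction of $t$ to the cubes of $\F_k$ inside $P$. Looking at the smallest
such cube containing a given point, we see that $2^{-k-1}t^{k,P}$ is a $q$-atom.
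Since $q>p$,
$$
\|G_q(t)\|_p^p\le\sum_{k,P}\|G_q(t^{k,P})\|_p^p
\lesssim\sum_k2^{kp}|\{g_q(t)>2^k\}|\lesssim\|g_q(t)\|_p^p.\qedhere
$$
\end{proof}

\begin{lemma}\label{dist}
Let $q\in(0,\infty)$, $t$ be a $q$-atom on $P$, and $(\mathrm{RH}_r)$ hold. For
$\tau>0$, let $F_\tau:=\sum_Q\lambda_Q^q\one_{\{\gamma_Q>\tau\}}$. Then, for any
$N\in\mathbb N$,
$$
|\{F_\tau>1/N\}|\lesssim\min\{a_N^p\tau^{-p},\,N\tau^{-r}\}\,|P|.
$$
\end{lemma}

\begin{proof}
By $(\mathrm{RH}_r)$, we have
$\int F_\tau\lesssim\tau^{-r}\sum_Q\lambda_Q^q|Q|\le\tau^{-r}|P|$.
This gives the second bound.

For the first, attach to $Q$ the interval
$J_Q:=(\sigma_Q^q-\lambda_Q^q,\sigma_Q^q]\subset(0,1]$. If $Q\subsetneq Q'$, then
$\sigma_Q^q-\lambda_Q^q\ge\sigma_{Q'}^q$, so $J_Q\cap J_{Q'}=\emptyset$. Thus, for each
$\omega\in(0,1]$, the family $\F_\omega:=\{Q:\ \omega\in J_Q\}$ consists of disjoint
cubes. For the same reason, for each $x$,
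$$
\big|\{\omega:\ \gamma_Q(x)>\tau\text{ for some }Q\in\F_\omega\}\big|=F_\tau(x).
$$
Choose $\omega_1,\dots,\omega_N$ independently and uniformly in $(0,1]$, and let
$\F:=\bigcup_i\F_{\omega_i}$. Then $\sum_{Q\in\F}\one_Q\le N$, and Chebyshev's
inequality gives $|\{\max_{Q\in\F}\gamma_Q>\tau\}|\le a_N^p\tau^{-p}|P|$.
Taking expectations, we obtain
$$\int_P\big[1-(1-F_\tau)^N\big]\le a_N^p\tau^{-p}|P|.$$
The integrand exceeds $\frac12$ wherever $F_\tau>1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $a_N\ge1$. If $(\mathrm{RH}_r)$ holds and $\F$ is as in the definition
of $a_N$, then
$$
\Big\langle\max_{Q\in\F}v_{e_Q}\one_Q\Big\rangle_{p,P}^r
\le\frac1{|P|}\sum_{Q\in\F}\int_Qv_{e_Q}^r\lesssim N.
$$
With Lemma \ref{rh}, this proves (i). If $q\in\RR(V)$, then testing on
$\{e_Q\}_{Q\in\F}$ gives $a_N\lesssim N^{1/q}$. This proves the second inclusion
in (ii) and the necessity in (iii). The sufficiency in (iii) follows from
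Lemma \ref{atom}.

It remains to show that $q\in\RR(V)$ when $q<1/\delta(V)$.
Let $r>p$ be as in Lemma \ref{rh}.

\emph{Case 1)} $q\le p$. For $q=p$, the two quasi-norms are equal. For $q<p$,
let $\nu:=(r/q)'<(p/q)'$. For any $h\ge0$, H\"older's inequality and
$(\mathrm{RH}_r)$ give
$$
\int G_q(t)^qh\lesssim\sum_Q\lambda_Q^q|Q|\av{h}{\nu,Q}
\le\int g_q(t)^q\M_\nu h\lesssim\|g_q(t)\|_p^q\|h\|_{(p/q)'}.
$$
The claim follows by duality.

\emph{Case 2)} $q>p$. Choose $\theta\in(\delta(V),1/q)$, so that
$a_N\lesssim N^\theta$. Choose $\vartheta\in(0,1)$ so small that
$\alpha:=(1-\vartheta)\theta p+\vartheta<p/q$, and let
$\beta:=(1-\vartheta)p+\vartheta r>p$. For a $q$-atom $t$ on $P$, a geometric mean
of the two bounds in Lemma \ref{dist} gives
$|\{F_\tau>1/N\}|\lesssim N^\alpha\tau^{-\beta}|P|$. Since $F_\tau\le1$,
$$
\int F_\tau^{p/q}\lesssim\sum_{l\ge1}2^{-lp/q}|\{F_\tau>2^{-l}\}|
\lesssim\tau^{-\beta}|P|.
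$$
Finally, $G_q(t)^q\le\one_P+\sum_{k\ge0}2^{(k+1)q}F_{2^k}$, and hence
$$
\int G_q(t)^p\le|P|+\sum_{k\ge0}2^{(k+1)p}\int F_{2^k}^{p/q}\lesssim|P|.
$$
Lemma \ref{atom} now gives $q\in\RR(V)$.
\end{proof}

\subsection{Examples Related to Layer Dimensions}

We say that $X$ has \emph{property} (C) if there is $u\in[1,\infty)$ such that, for
every $m$, there are operators $\iota:\ell^u_m\to X$ and $\pi:X\to\ell^u_m$ with
$\pi\iota=I$ and with norms bounded independently of $m$.
Infinite-dimensional Hilbert spaces and $L^u$ spaces have this property. So does
every infinite-dimensional $K$-convex space, with $u=2$, by \cite{ft}.

\begin{theorem}\label{open}
Let $0<p<q_0<\infty$ and $X$ have property {\rm(C)}. There exists $V\in\A_p$
on $X$ that satisfies $(\mathrm{RH}_r)$ for all $r<q_0$ and has $\RR(V)=(0,q_0)$.
\end{theorem}

\begin{proof}
For $Q\in\D$, let
$$w_Q(x):=\max\Big\{1,\Big[\frac{\ell(Q)}{4|x-c_Q|}\Big]^{n/q_0}\Big\}.$$
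Then $w_Q=1$ outside $Q$ and, for $0<r<q_0$, the weights $w_Q^r$ belong to $A_1$
uniformly in $Q$. Let $P_N:=[0,1)^n+(4N,0,\dots,0)$, and let $\F_N$ consist of
the first $N$ generations of dyadic subcubes of $P_N$. Take $\iota_N$ and $\pi_N$
from (C) for the space $\ell^u(\F_N)$. With
$D_N(x):=\operatorname{diag}(w_Q(x))_{Q\in\F_N}$, define
$$V(x):=I+\iota_N[D_N(x)-I]\pi_N\quad\text{for }x\in3P_N,$$
and $V(x):=I$ elsewhere. The inverse is obtained by replacing $D_N$ with
$D_N^{-1}$. Since $\pi_NV=D_N\pi_N$, $(I-\iota_N\pi_N)V=I-\iota_N\pi_N$, and $w_Q\ge1$,
\begin{equation}\label{norm}
v_e(x)\sim\|e\|+\|D_N(x)\pi_Ne\|_{\ell^u}\quad\text{for }x\in3P_N.
\end{equation}

We claim that, for $r\in[p,q_0)$, any cube $K$, almost every $y\in K$, and all $e$,
\begin{equation}\label{a1}
\av{v_e}{r,K}\lesssim v_e(y).
\end{equation}
Suppose first that $\ell(K)\le1$. We may assume that $K$ meets some $P_N$, and
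then $K\subset3P_N$. Let $z:=\pi_Ne$. We divide the cubes $Q\in\F_N$ that meet
$K$ into three groups; the other cubes have $w_Q=1$ on $K$.

The first group consists of the cubes with $\ell(Q)\le\ell(K)$. For $i\ge0$, those with
$2^{-i-1}<\ell(Q)/\ell(K)\le2^{-i}$ are disjoint and number $O(2^{in})$.
Summing over them,
$$
\Big\langle\sum_Qw_Q\one_Q|z_Q|\Big\rangle_{r,K}
\lesssim\Big(2^{-in}\sum_Q|z_Q|^r\Big)^{1/r}
\lesssim2^{-in/\max\{r,u\}}\|z\|_{\ell^u}.
$$
These bounds decay geometrically in $i$, so this group contributes $O(\|e\|)$.

The second group consists of the remaining cubes with
$|c_Q-c_K|\ge\sqrt n\,\ell(K)$. For them, $w_Q(x)\le3^{n/q_0}w_Q(y)$ for all $x\in K$.
This group contributes $O(\|D_N(y)z\|_{\ell^u})$.

The third group has $O(1)$ members, because the centers of distinct dyadic cubes
of side greater than $\ell(K)$ are $\ell(K)/2$-separated. Each member satisfies
$\av{w_Q}{r,K}|z_Q|\lesssim w_Q(y)|z_Q|\le\|D_N(y)z\|_{\ell^u}$.

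By \eqref{norm}, this proves \eqref{a1} when $\ell(K)\le1$. For $K=P_N$ only
the first group is present, so $\av{v_e}{r,P_N}\lesssim\|e\|$. Hence, for
$\ell(K)>1$, we have $\av{v_e}{r,K}\lesssim\|e\|\lesssim v_e(y)$.
The claim is proved.

Estimate \eqref{a1} gives $(\mathrm{RH}_r)$. It also gives $V\in\A_p$: for $p>1$, use
$\rho_K(E_Kf)\le E_K[\rho_K(f)]\lesssim E_K\|Vf\|$.
By Theorem \ref{main}, $(0,q_0)\subset\RR(V)$ and $\RR(V)$ is an interval.

It remains to exclude $q_0$. For $Q\in\F_N$, let $t_Q$ be the image under
$\iota_N$ of the basis vector indexed by $Q$. Then $v_{t_Q}\sim w_Q$ on $Q$
and $\lambda_Q\sim1$. Therefore, on $P_N$,
$$
g_{q_0}(t)^{q_0}\sim N,\qquad G_{q_0}(t)(x)^{q_0}\sim\sum_{j=0}^{N-1}W(2^jx),
$$
where $W$ is the $\Z^n$-periodic extension of $w_{[0,1)^n}^{q_0}$ from the unit cube.
The integral of $W$ over this cube is infinite. Birkhoff's ergodic theorem for
the doubling map, applied to the truncations of $W$, shows that
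$N^{-1}\sum_{j<N}W(2^jx)\to\infty$ almost everywhere. By Fatou's lemma,
$\|G_{q_0}(t)\|_p/\|g_{q_0}(t)\|_p\to\infty$ as $N\to\infty$.
\end{proof}

\begin{corollary}\label{univ}
Let $0<p<r<\infty$, $q\in(0,\infty]$, and $X$ have property {\rm(C)}.
\begin{enumerate}[\rm(i)]
\item $q\in\RR(V)$ for all $V\in\A_p$ on $X$ if and only if $q\le p$.
\item $q\in\RR(V)$ for all $V\in\A_p$ on $X$ satisfying $(\mathrm{RH}_r)$ if and
only if $q\le r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{open}, and sufficiency from
Theorem \ref{main}. For (ii), note that Gehring's lemma, applied to the weights
$v_e^p$, improves $(\mathrm{RH}_r)$ to a larger exponent.
\end{proof}

The critical $A_p$-dimension may or may not be attained
\cite[Section 2.2]{bhyy}. The next example shows that the same is true of the
endpoint of $\RR(V)$.

\begin{proposition}\label{closed}
Let $n=1$ and $1\le p<q<\infty$. There exists $V\in\A_p$ on $\ell^p$ with
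$\RR(V)=(0,q]$.
\end{proposition}

\begin{proof}
Let $\alpha:=\frac12(\frac1p+\frac1q)$, so that $\alpha p<1$ and $2\alpha p-1=p/q$.
Let $\mathcal C$ be the middle-half Cantor set in $[\frac14,\frac34]$, and let
$\mathcal I_k$ consist of the $2^k$ intervals of length $4^{-k}/2$ in its
construction. For $L\in\mathbb N$, let $Y_L$ be the set of left endpoints of the
intervals in $\mathcal I_L$, and let $J_k(y)\in\mathcal I_k$ contain $y\in Y_L$. On $[0,1]$,
$$
|x-y|^{-\alpha q}\lesssim\sum_{k<L}4^{k\alpha q}\one_{3J_k(y)}(x)
+|x-y|^{-\alpha q}\one_{3J_L(y)}(x).
$$
Hence, for any $\mu_y\ge0$, by subadditivity and H\"older's inequality,
\begin{align}\label{block}
\int_0^1\Big(\sum_{y\in Y_L}\mu_y|x-y|^{-\alpha q}\Big)^{p/q}dx
&\lesssim\sum_{k\le L}4^{-k(1-\alpha p)}\sum_{J\in\mathcal I_k}
\Big(\sum_{y\in J}\mu_y\Big)^{p/q}\\
&\lesssim L\Big(\sum_y\mu_y\Big)^{p/q}.\notag
\end{align}

Let $B_L:=\lceil L^{q/p}\rceil$ and $N_L:=2^LB_L$. Choose pairwise disjoint dyadic
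intervals $P_L$ of length $2^{N_L}$. For $\nu=(L,y,b)$ with $y\in Y_L$ and
$b\in\{1,\dots,B_L\}$, let
$$
Z_\nu:=(y+b+B_L\Z)\cap P_L,\qquad w_\nu:=\max\{1,[4\dist(\cdot,Z_\nu)]^{-\alpha}\}.
$$
Call a unit dyadic interval \emph{active} for $\nu$ if it meets $Z_\nu$. Then
$w_\nu=1$ outside the active intervals. The weights $w_\nu^p$ belong to $A_1$
uniformly, so $V:=\operatorname{diag}(w_\nu)$ satisfies \eqref{a1} with $r=p$ and
belongs to $\A_p$.

There are $N_L$ indices with first entry $L$. Assign their basis vectors, one to
each generation, to the dyadic subintervals of $P_L$ of lengths $2,\dots,2^{N_L}$.
Each unit interval in $P_L$ is active for one index $(L,y,b)$ for every $y\in Y_L$.
Thus $a_{N_L}^p\gtrsim2^L4^{-L(1-\alpha p)}=2^{Lp/q}$. Since $N_L=2^{L+o(L)}$, we
obtain $\delta(V)\ge1/q$.

By Theorem \ref{main}, it now suffices to show that $q\in\RR(V)$. Let $t$ be a
$q$-atom on $P$. The function $\gamma_Q^p$ is a convex combination of the functions
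$\one_Qw_\nu^p/E_Qw_\nu^p$, and $\int G_q(t)^p$ is convex in each $\gamma_Q^p$.
So we may assume that each $t_Q$ is a multiple of one basis vector, with index
$\nu(Q)$ and first entry $L(Q)$. Recall that $\sum_Q\lambda_Q^q\one_Q\le1$.

If $|Q|<1$ and $3Q$ misses $\mathcal C+\Z$, then $\gamma_Q\lesssim1$. The other
intervals $Q\subset P$ with $|Q|<1$ have total length $O(|P|)$. So the intervals with
$|Q|<1$ contribute $O(|P|)$ to $\int G_q(t)^p$.

If $|Q|\ge1$, then $\gamma_Q\le\one_Q+\widetilde\gamma_Q$, where
$\widetilde\gamma_Q:=w_{\nu(Q)}\one_{Q\cap\{w_{\nu(Q)}>1\}}$. The terms $\one_Q$
contribute $O(|P|)$. If $1\le|Q|<B_{L(Q)}$, then $Q$ contains at most one interval
active for $\nu(Q)$, so $\int\widetilde\gamma_Q^p\lesssim1$. There are at most $2|P|$
such $Q$. Finally, for a unit dyadic interval $R\subset P\cap P_L$, let $\mu(R)$ be
the sum of $\lambda_Q^q$ over those $Q\supset R$ with $|Q|\ge B_{L(Q)}$ for which $R$ is
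active for $\nu(Q)$. Then
$$
\sum_{R\subset P\cap P_L}\mu(R)\le\frac2{B_L}\sum_Q\lambda_Q^q|Q\cap P_L|
\le\frac{2|P\cap P_L|}{B_L}.
$$
By \eqref{block} and H\"older's inequality, the remaining terms contribute at most
a constant times
$$
\sum_L\sum_{R\subset P\cap P_L}L\mu(R)^{p/q}
\lesssim\sum_LLB_L^{-p/q}|P\cap P_L|\le|P|.
$$
Lemma \ref{atom} completes the argument.
\end{proof}

\section{Operator-Weighted Triebel--Lizorkin Spaces}\label{s3}

Fix a Schwartz function $\varphi$ such that $\widehat\varphi$ is supported in
$\{\frac12\le|\xi|\le2\}$ and does not vanish on $\{\frac35\le|\xi|\le\frac53\}$.
For an $X$-valued tempered distribution $f$, taken modulo polynomials, let
$f_j:=2^{jn}\varphi(2^j\cdot)*f$ and
$$h_j:=\sum_{Q\in\D_j}\rho_Q(f_j(\cdot))\one_Q.$$

\begin{definition}
Let $s\in\R$, $p\in(0,\infty)$, $q\in(0,\infty]$, and $V\in\A_p$. The spaces
$\dot F^s_{p,q}(V)$ and $\dot F^s_{p,q}(\rho)$ are defined by the quasi-norms
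$$
\|f\|_{\dot F^s_{p,q}(V)}:=\big\|\{2^{js}\|Vf_j\|\}_{j\in\Z}\big\|_{L^p(\ell^q)},\qquad
\|f\|_{\dot F^s_{p,q}(\rho)}:=\big\|\{2^{js}h_j\}_{j\in\Z}\big\|_{L^p(\ell^q)}.
$$
\end{definition}

The next theorem shows that the results of Section \ref{s2} describe the optimal
range in \eqref{eq}.

\begin{theorem}\label{fs}
Let $s\in\R$, $p\in(0,\infty)$, $q\in(0,\infty]$, and $V\in\A_p$. Then
$\|f\|_{\dot F^s_{p,q}(\rho)}\lesssim\|f\|_{\dot F^s_{p,q}(V)}$ for all $f$.
The reverse inequality holds for all $f$ if and only if $q\in\RR(V)$.
\end{theorem}

We first collect some standard facts. Let $d_R(x):=1+|x-c_R|/\ell(R)$.
Summation over annuli gives, for any $L>n$,
\begin{equation}\label{max}
\sum_{R\in\D_j}d_R(x)^{-L}\av{h}{r,R}^r\lesssim[\M_rh(x)]^r.
\end{equation}
By the Fefferman--Stein inequality \cite{fst}, $\M_r$ is bounded on $L^p(\ell^q)$
when $r<\min\{p,q\}$. There is a Schwartz function $\Phi$ such that, for all
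$x,y\in\R^n$,
\begin{equation}\label{samp}
f_j(x)=\sum_{k\in\Z^n}f_j(y+2^{-j}k)\,\Phi(2^j(x-y)-k).
\end{equation}
For scalar $f$, this is the sampling formula in \cite[Section 3.1]{bhyy}.
The vector case follows by applying functionals. The series converges absolutely
because $f_j$ has polynomial growth.

\begin{lemma}\label{sub}
Let $r\in(0,1]$ and $L>0$. Let $\mathsf n:X\to[0,\infty)$ be continuous and absolutely
homogeneous, with $\mathsf n^r$ subadditive. Then, uniformly in $\mathsf n$, $f$, $j$, and $x$,
$$\mathsf n(f_j(x))^r\lesssim\sum_{R\in\D_j}d_R(x)^{-L}\av{\mathsf n(f_j)}{r,R}^r.$$
\end{lemma}

\begin{proof}
Apply $\mathsf n^r$ to \eqref{samp} and average over $y\in[0,2^{-j})^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fs}]
Fix $r\in(0,\min\{1,p,q\})$.

\emph{Step 1)} We prove the first inequality. If $p\le1$, then
$h_j\le[V]_p\|Vf_j\|$ almost everywhere, since $f_j$ has separable range and
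$\rho_Q$ is continuous. Let $p>1$ and $x\in Q\in\D_j$. By the Hahn--Banach theorem,
there is $e^*\in X^*$ with $|e^*(\cdot)|\le\rho_Q$ and $e^*(f_j(x))=h_j(x)$.
Let $R\in\D_j$. By \eqref{two}, $|e^*(\cdot)|\lesssim d_R(x)^\Delta\rho_R$.
Applying the $\A_p$ condition to $bf_j$, for bounded scalar $b$, we find that
$$E_R|b\,e^*(f_j)|\lesssim d_R(x)^\Delta\av{b\|Vf_j\|}{p,R}.$$
By duality, the function $\eta:=|e^*(f_j)|/\|Vf_j\|$, taken to be $0$ where $f_j=0$,
satisfies $\av{\eta}{p',R}\lesssim d_R(x)^\Delta$. H\"older's inequality now gives
$$
\av{e^*(f_j)}{r/p,R}\le\av{\eta}{p',R}\av{\|Vf_j\|}{r,R}
\lesssim d_R(x)^{\Delta+n/r}\M_r(\|Vf_j\|)(x).
$$
Lemma \ref{sub}, with $\mathsf n=|e^*(\cdot)|$, exponent $r/p$, and large $L$, yields
$h_j(x)\lesssim\M_r(\|Vf_j\|)(x)$. It remains to apply the Fefferman--Stein inequality.

\emph{Step 2)} Suppose that $q\in\RR(V)$. For $k\in\Z^n$ and $Q\in\D_j$, let
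$t^k_Q:=2^{js}f_j(c_Q+2^{-j}k)$. By \eqref{samp} with $y=c_Q$, for any $L>0$ and $x\in Q$,
$$2^{js}\|V(x)f_j(x)\|\lesssim\sum_k(1+|k|)^{-L}\|V(x)t_Q^k\|.$$
Let $L_0:=n+1+\Delta r$. Lemma \ref{sub} with $\mathsf n=\rho_Q$, together with
\eqref{two} and \eqref{max}, gives, for $x\in Q$,
$$
\rho_Q(t^k_Q)^r\lesssim2^{jsr}(1+|k|)^{L_0}\sum_{R\in\D_j}d_R(x)^{-n-1}\av{h_j}{r,R}^r
\lesssim(1+|k|)^{L_0}[2^{js}\M_rh_j(x)]^r.
$$
Hence $\|g_q(t^k)\|_p^r\lesssim(1+|k|)^{L_0}\|f\|^r_{\dot F^s_{p,q}(\rho)}$. For large $L$,
$$
\|f\|^r_{\dot F^s_{p,q}(V)}\lesssim\sum_k(1+|k|)^{-Lr}\|G_q(t^k)\|_p^r
\lesssim\|f\|^r_{\dot F^s_{p,q}(\rho)}.
$$

\emph{Step 3)} Suppose that the reverse inequality holds. Choose a Schwartz function
$\zeta$ with $|\zeta|\ge1$ on $[-\frac12,\frac12]^n$ and with $\widehat\zeta$
supported in a small ball around a point of the unit sphere. A suitable nonnegative
bump $\widehat\zeta$ has these properties. Define $\psi$ by
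$\widehat\psi:=\widehat\zeta/\widehat\varphi$. Let $t$ be finitely supported. We may
assume that it is supported on generations $j$ of one parity. For signs
$\epsilon=\{\epsilon_Q\}$, let
$$
f^\epsilon:=\sum_j\sum_{Q\in\D_j}\epsilon_Q2^{-js}t_Q\,\psi(2^j(\cdot-c_Q)).
$$
Only generations $i$ with $|i-j|\le1$ contribute to $f^\epsilon_j$. By \eqref{two},
\eqref{max}, and the decay of Schwartz functions, the function $h_j$ associated with
$f^\epsilon$ satisfies
$$
2^{js}h_j\lesssim\sum_{|i-j|\le1}\M_r\Big(\sum_{R\in\D_i}\lambda_R\one_R\Big).
$$
Thus $\|f^\epsilon\|_{\dot F^s_{p,q}(\rho)}\lesssim\|g_q(t)\|_p$ for all $\epsilon$.

Fix $x$, and let $\epsilon'$ be obtained from $\epsilon$ by reversing the signs of all
cubes containing $x$. If $j$ has the chosen parity and $x\in Q\in\D_j$, then
$$2^{js}[f_j^\epsilon(x)-f_j^{\epsilon'}(x)]=2\epsilon_Qt_Q\,\zeta(2^j(x-c_Q)).$$
For independent random signs, $\epsilon$ and $\epsilon'$ have the same distribution. Hence
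$$
G_q(t)(x)^p\lesssim\mathbb E\big\|\{2^{js}\|V(x)f_j^\epsilon(x)\|\}_j\big\|_{\ell^q}^p.
$$
Integration gives
$\|G_q(t)\|_p^p\lesssim\mathbb E\|f^\epsilon\|^p_{\dot F^s_{p,q}(V)}\lesssim\|g_q(t)\|_p^p$.
Therefore $q\in\RR(V)$.
\end{proof}

\section{Extrapolation and the Size of the Matrices}\label{s4}

A maximum of $N$ averaging operators costs at most $N^{1/p_0}$ on any
$\A_{p_0}$-weighted space. Extrapolation would carry this bound to $L^p$.
We show that on $L^p$ the cost can be close to $N^{1/p}$. This requires a weight
with rapid growth over $N$ layers in which all the vectors are averages of one
function of small norm.

\begin{theorem}\label{ext}
Let $p,p_0\in(1,\infty)$ with $p\ne p_0$. There exist a positive linear operator $T$
on $L^1_{\rm loc}(\R^n)$ and constants $C,\kappa>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For any Banach space $X$, any $U\in\A_{p_0}$ on $X$, and any
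$g\in L^1_{\rm loc}(\R^n;X)$,
$$\|Tg\|_{L^{p_0}(U)}\le[U]_{p_0}\|g\|_{L^{p_0}(U)}.$$
\item For any $m\in\mathbb N$, there is $V\in\A_p$ on the Euclidean space $\C^m$ with
$$[V]_p\le C\quad\text{and}\quad\|T\|_{L^p(V)\to L^p(V)}\ge m^\kappa/C.$$
\end{enumerate}
If $p<r<p_0$ is given, one can also arrange that these weights satisfy
$(\mathrm{RH}_r)$ uniformly in $m$.
\end{theorem}

We begin with $n=1$ and $p<r<p_0$. Fix
$$
\frac1{p_0}<\alpha<\frac1r,\qquad0<\varepsilon<\alpha-\frac1{p_0},\qquad b:=\max\{2,r,p'\}.
$$
For $N\ge2$, let $M:=\lceil N^{2b}\rceil$, and let $\Lambda$ be a multiple of $N$
that is sufficiently large in terms of $N$. Implicit constants do not depend on $N$.

For $z\in\C^N$, let
$$
|z|_*^2:=\int_{-\pi}^\pi\Big|\sum_{j=1}^Nz_je^{ij\theta}\Big|^2|\theta|^{1-2\varepsilon}\,d\theta.
$$
Since $|\theta|^{1-2\varepsilon}$ is an $A_2$ weight, the partial sums of Fourier
series are uniformly bounded for this norm \cite{b,hmw}. Thus
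\begin{equation}\label{bab}
|(z_1,\dots,z_k,0,\dots,0)|_*\lesssim|z|_*,\qquad
\max_j|z_j|\lesssim|z|_*\lesssim\sum_j|z_j|.
\end{equation}
The bound $\min\{N,\pi/|\theta|\}$ for the Dirichlet sum gives
$|(1,\dots,1)|_*\lesssim N^\varepsilon$.

Define the $1$-periodic functions
$$
u(x):=M^{-1/2}(e^{2\pi ilx})_{l=1}^M\in\C^M,\qquad
w(x):=\min\{N^\alpha,\dist(x,\Z)^{-\alpha}\}.
$$
They are Lipschitz, with constants $2\pi M$ and $N^2$. Moreover, $|u|=1$, $w\ge1$,
$\int_0^1w^r\lesssim1$, and $w^r\in A_1$ uniformly. For $d\in\C^M$, the inner product
$(d,u(\cdot))$ is bounded by $|d|$ and has $L^2(0,1)$ norm $M^{-1/2}|d|$. Therefore
\begin{equation}\label{small}
\av{(d,u(\cdot))}{b,[0,1]}\le M^{-1/b}|d|\le N^{-2}|d|.
\end{equation}
Let $u_j(x):=u(\Lambda^{2j}x)$ and $w_j(x):=w(\Lambda^{2j+1}x)$.
For $c=(c_1,\dots,c_N)\in(\C^M)^N$, put
$$z_j=z_j(x,c):=(c_j,u_j(x)),\qquad c_j^\perp:=c_j-z_ju_j(x),$$
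and
$$
\|c\|_x^2:=\sum_{j=1}^N|c_j^\perp|^2+|z|_*^2+\sum_{j=2}^Nw_j(x)^2|z_j-z_{j-1}|^2.
$$
This is a positive definite Hermitian form. Let $V_N(x)$ be the positive matrix with
$|V_N(x)c|=\|c\|_x$. By \eqref{bab}, $|c|_\infty:=\max_j|c_j|\lesssim\|c\|_x$ for all $x$.

\begin{lemma}\label{ap}
For $s\in\{p,r\}$, one has $[V_N]_s\lesssim1$.
\end{lemma}

\begin{proof}
Let $I$ be an interval, $f\in L^1(I;(\C^M)^N)$, $c:=E_If$, and
$F:=\av{|V_Nf|}{s,I}$. We must show that $\av{|V_Nc|}{s,I}\lesssim F$.
Note that $|c|_\infty\lesssim F$. Let $k$ be the number of $j\in\{1,\dots,N\}$ with
$\Lambda^{2j+1}|I|<1$. Write $c=c'+c''+c'''$, where the three terms contain the blocks
with $j\le k$, $j=k+1$, and $j\ge k+2$, respectively. Below, terms with an index
greater than $N$ are omitted.

For $j>k$, the interval $I$ contains a period of $w_j$, so $\av{w_j}{s,I}\lesssim1$.
Since $\|c''\|_x\lesssim[w_{k+1}(x)+w_{k+2}(x)]|c|_\infty$, the term $c''$ contributes $O(F)$.

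For $j\ge k+2$, the interval $I$ contains a period of $u_j$. By \eqref{small},
\begin{equation}\label{small2}
\av{(d,u_j(\cdot))}{b,I}\le2N^{-2}|d|.
\end{equation}
By \eqref{bab} and $w_j\le N^\alpha$,
$$
\|c'''\|_x\lesssim\Big(\sum_{j\ge k+2}|c_j|^2\Big)^{1/2}+N^\alpha\sum_{j\ge k+2}|z_j(x,c)|.
$$
By \eqref{small2} and $s\le b$, the last term contributes $O(N^{\alpha-1}F)$. For the first,
write
$$c_j=E_I[f_j^\perp]+E_I[z_j(\cdot,f)u_j],$$
where $f_j$ now denotes the $j$th block of $f$. By Minkowski's inequality, the vectors
$E_I[f_j^\perp]$ have $\ell^2$ norm at most $F$. Pairing with a unit vector of $\C^M$ and
using \eqref{small2} and $s'\le b$, we get $|E_I[z_j(\cdot,f)u_j]|\lesssim N^{-2}F$.
Thus $c'''$ contributes $O(F)$.

It remains to treat $c'$ when $k\ge1$. For $d\in(\C^M)^N$ and $z_j=z_j(x,d)$, define
$$
\mathsf n_x(d)^2:=\sum_{j\le k}|d_j^\perp|^2+|(z_1,\dots,z_k,0,\dots,0)|_*^2
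+\sum_{j=2}^{k-1}w_j(x)^2|z_j-z_{j-1}|^2.
$$
Let $\zeta_x(d):=z_k-z_{k-1}$ if $k\ge2$, and $\zeta_x(d):=0$ if $k=1$. Then
$$\|c'\|_x\le\mathsf n_x(c)+w_k(x)|\zeta_x(c)|+w_{k+1}(x)|c|_\infty$$
and, by \eqref{bab}, $\mathsf n_y(d)+w_k(y)|\zeta_y(d)|\lesssim\|d\|_y$ for all $y$.
On $I$, the functions $u_j$ with $j\le k$ oscillate by at most $2\pi M/\Lambda$, and the
functions $w_j$ with $j<k$ oscillate by at most $N^2/\Lambda^2$. So, for $\Lambda$ large
and all $x,y\in I$,
$$
\mathsf n_x(d)\le\mathsf n_y(d)+|d|_\infty,\qquad
|\zeta_x(d)-\zeta_y(d)|\le N^{-\alpha}|d|_\infty.
$$
Take $d=f(y)$ and average over $y\in I$. This gives $\mathsf n_x(c)\lesssim F$ and
$$w_k(x)|\zeta_x(c)|\lesssim\frac{w_k(x)}{\inf_Iw_k}F+F.$$
Since $\av{w_k}{s,I}\lesssim\inf_Iw_k$, the term $c'$ also contributes $O(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
\emph{Case 1)} $p<p_0$. On $\R^n$, regard $u_j$, $w_j$, and $V_N$ as functions of $x_1$.
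Lemma \ref{ap} remains valid, as one sees by first averaging $f$ in the other variables.
The bound $[V_N]_r\lesssim1$ implies $(\mathrm{RH}_r)$, because
$\av{v_e}{r,Q}\lesssim\av{v_e^{-1}}{r',Q}^{-1}\le\av{v_e}{p,Q}$.

Let $P_N:=[0,1)^n+(N,0,\dots,0)$. Divide $P_N$ into cubes of side $\Lambda^{-2j}$, and let
$E_j$ be the corresponding averaging operator on $P_N$. For $j\in\{2,\dots,N\}$, let $A_j$
be the set of $x\in P_N$ for which the fractional part of $\Lambda^{2j+1}x_1$ is less than
$1/N$. These sets are determined by different digits of $x_1$ in base $\Lambda$, so they are
independent, and
$$\Big|\bigcup_jA_j\Big|=1-(1-1/N)^{N-1}\ge\frac12.$$
Let $B_j:=A_j\setminus\bigcup_{i<j}A_i$, and define
$$
T_Ng:=N^{-1/p_0}\sum_{j=2}^N\one_{B_j}E_jg,\qquad T:=\sum_{N\ge2}T_N.
$$
Since the sets $B_j$ are disjoint,
$$
\|T_Ng\|^{p_0}_{L^{p_0}(U)}\le\frac1N\sum_j\|E_jg\|^{p_0}_{L^{p_0}(U)}
\le[U]_{p_0}^{p_0}\|g\one_{P_N}\|^{p_0}_{L^{p_0}(U)}.
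$$
The cubes $P_N$ are disjoint, so (i) follows.

Let $f:=(u_1,\dots,u_N)\one_{P_N}$. On $P_N$, we have $f_j^\perp=0$ and $z_j(x,f(x))=1$ for
all $j$. Hence
$$\|f\|_{L^p(V_N)}=|(1,\dots,1)|_*\lesssim N^\varepsilon.$$
On the other hand, $E_ju_j=0$ and $|E_ju_{j-1}-u_{j-1}|\le2\pi M\Lambda^{-2}\le\frac12$.
For $c=E_jf(x)$, this means that $|z_j-z_{j-1}|\ge\frac12$. Thus
$\|E_jf(x)\|_x\ge\frac12w_j(x)=\frac12N^\alpha$ on $B_j$, and
$$\|T\|_{L^p(V_N)\to L^p(V_N)}\gtrsim N^{\alpha-1/p_0-\varepsilon}.$$
The matrices $V_N$ have size $NM\le2N^{2b+1}$. Given a large $m$, take the largest $N$ with
$2N^{2b+1}\le m$, and let $V$ be the direct sum of $V_N$ and an identity matrix. For the
finitely many other $m$, take $V=I$. This proves (ii), with
$\kappa=(\alpha-1/p_0-\varepsilon)/(2b+1)$.

\emph{Case 2)} $p>p_0$. Apply Case 1) to $p'<p_0'$ and pass to the adjoint
$$T^*g=\sum_{N\ge2}N^{-1/p_0'}\sum_{j=2}^NE_j(\one_{B_j}g).$$
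It satisfies (i), because H\"older's inequality gives
$$\sum_j\|\one_{B_j}g\|_{L^{p_0}(U)}\le N^{1/p_0'}\|g\one_{P_N}\|_{L^{p_0}(U)}.$$
It satisfies (ii) with the inverses of the weights from Case 1), because $L^p(V^{-1})$ is the
dual of $L^{p'}(V)$ and $[V^{-1}]_p=[V]_{p'}$.
\end{proof}

Extending the weights in (ii) by the identity on $\ell^2\ominus\C^m$, we see that the
extrapolation theorem of \cite{bc} is false for operator weights on $\ell^2$.
Our last result shows that the restriction $r<p_0$ in Theorem \ref{ext} is sharp.
Its proof is the usual iteration of Rubio de Francia \cite{rdf}.

\begin{proposition}
Let $1<p<p_0<\infty$ and $\Psi$ be increasing. Suppose that $f,g:\R^n\to\C^m$ satisfy
$\|f\|_{L^{p_0}(U)}\le\Psi([U]_{p_0})\|g\|_{L^{p_0}(U)}$ for all $U\in\A_{p_0}$ on $\C^m$.
If $V\in\A_p$ satisfies $(\mathrm{RH}_{p_0})$ and $f\in L^p(V)$, then
$$\|f\|_{L^p(V)}\le C\Psi(C)\|g\|_{L^p(V)},$$
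where $C$ depends only on $n$, $p$, $p_0$, $[V]_p$, and the constant in $(\mathrm{RH}_{p_0})$.
\end{proposition}

\begin{proof}
Let $\widetilde V:=(V^*)^{-1}$. By duality, $[\widetilde V]_{p'}=[V]_p$, and
$\av{|\widetilde Ve^*|}{p',Q}\le[V]_p$ whenever $|(\cdot,e^*)|\le\rho_Q$. Lemma \ref{rh} for
$\widetilde V$ and H\"older's inequality therefore give $s\in(1,p)$ such that, for all $h$,
\begin{equation}\label{imp}
\rho_Q(E_Qh)\lesssim\av{|Vh|}{s,Q}.
\end{equation}
Let $1/\nu:=1/s-1/p_0$ and $\beta:=\nu(1-p/p_0)$. Then $\beta<p$. We may assume that
$\|f\|_{L^p(V)}$ and $\|g\|_{L^p(V)}$ are positive and finite. Put
$$
\phi:=\frac{|Vf|}{\|f\|_{L^p(V)}}+\frac{|Vg|}{\|g\|_{L^p(V)}},\qquad
H^\beta:=\sum_{k\ge0}\frac{\M^k(\phi^\beta)}{(2\|\M\|_{L^{p/\beta}\to L^{p/\beta}})^k}.
$$
Then $H\ge\phi$, $\|H\|_p\lesssim1$, and $H^\beta\in A_1$ with a controlled constant.
Let $U:=H^{p/p_0-1}V$. By $(\mathrm{RH}_{p_0})$, \eqref{imp}, and H\"older's inequality,
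\begin{align*}
\av{|UE_Qh|}{p_0,Q}
&\lesssim\big(\operatorname*{ess\,inf}_QH\big)^{p/p_0-1}\av{|Vh|}{s,Q}\\
&\le\big(\operatorname*{ess\,inf}_QH\big)^{p/p_0-1}\av{H}{\beta,Q}^{1-p/p_0}\av{|Uh|}{p_0,Q}
\lesssim\av{|Uh|}{p_0,Q}.
\end{align*}
Thus $[U]_{p_0}\lesssim1$. H\"older's inequality gives
$\|f\|_{L^p(V)}\lesssim\|f\|_{L^{p_0}(U)}$, while $|Vg|\le H\|g\|_{L^p(V)}$ gives
$\|g\|_{L^{p_0}(U)}\lesssim\|g\|_{L^p(V)}$. The hypothesis, applied to $U$, yields the claim.
\end{proof}

\end{document}
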